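\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\mev}{\,{\rm MeV}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\epe}{\varepsilon'/\varepsilon}
\newcommand{\klpn}{K_L\to\pi^0\nu\bar\nu}
\allowdisplaybreaks[2]

\begin{document}
\begin{titlepage}
\vspace*{3cm}
\begin{center}
\boldmath
{\Large\textbf{The Sign of the $D^0-\bar D^0$ Mass Difference\\[0.2cm]
and the Littlest Higgs Model with T-Parity}}
\unboldmath

\vspace{0.8cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.6cm}
\begin{abstract}
\noindent
We derive a bound on the mirror quark contribution to $D^0-\bar D^0$ mixing in
the Littlest Higgs model with T-parity that needs no information on the
long-distance Standard Model contribution. The bound is analytic and holds for
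three generations with arbitrary mixing angles and phases. It rests on a
positivity property of the box amplitude: up to terms limited by $B_{d,s}$
mixing and a tiny CKM term, mirror quarks can produce a mass difference of the
observed sign only if they violate CP in $s\to d$ transitions. For $f=1\tev$
and mirror masses of $3$--$5\tev$ ($4$--$5\tev$), $\epe$ then limits their
share of the measured mass difference to $76\%$ ($43\%$). Generating all of it
would require a shift of the $\klpn$ amplitude by at least $1.7$ ($2.7$) times
its Standard Model value.
\end{abstract}
\end{titlepage}

\noindent
Among the four neutral meson systems that oscillate, only the $D$ system tests
New Physics (NP) through up-type quarks. Almost twenty years after the first
evidence for $D^0-\bar D^0$ mixing, its parameters are well measured. The latest
LHCb combination gives \cite{LHCb}
\be\label{eq:data}
x=(4.2^{+0.4}_{-0.5})\cdot10^{-3}\,,\qquad
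y=(6.18^{+0.17}_{-0.18})\cdot10^{-3}\,,\qquad
\phi_2^M=(4^{+11}_{-10})\,{\rm mrad}\,.
\ee
In particular the sign of $x=\Delta M_D/\Gamma_D$ is established. The CP-even
state is the heavier one, whereas for kaons it is the lighter one.

The Standard Model (SM) prediction has not kept pace. It is dominated by
long-distance dynamics, and no controlled calculation of $x$ is available.
Bounds on NP in $x$ are therefore usually obtained by neglecting the SM
contribution or by assigning a range to it.

In this Letter we show that in the Littlest Higgs model with T-parity (LHT) the
NP contribution to $x$ can be bounded from above without either assumption. We
prove an inequality between the $\Delta C=2$ amplitude and the CP-odd part of
the $s\to d$ amplitudes. Read in one direction, it turns kaon data into a limit
on $x$. Read in the other, it turns a NP contribution to $x$ into a \emph{lower}
bound on the effects in $K$ decays.

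The T-odd sector of the LHT model \cite{LHT} contains gauge bosons $W_H^\pm$ and
$Z_H$ of mass $M_{W_H}=gf$, a lighter boson $A_H$ with
$k\equiv M_{W_H}^2/M_{A_H}^2=5/\tan^2\theta_W$, and three doublets of mirror
quarks with masses $m_{H1}\le m_{H2}\le m_{H3}$. These couple to the
left-handed down and up quarks through unitary matrices $V_{Hd}$ and
$V_{Hu}=V_{Hd}V^\dagger$ \cite{HLP}. Here $V$ is the CKM matrix, which we take
in the standard parameterization. The T-even sector adds nothing to
$D^0-\bar D^0$ mixing. Throughout we use the one-loop amplitudes at order
$v^2/f^2$ of \cite{HLP,BBPTUW,BBRTU,rare,epsLHT}, with the corrected $Z$
penguin of \cite{Goto,update}.

Blanke, Buras, Recksiegel, Tarantino and Uhlig \cite{BBRTU} confronted the model
with the first mixing data in a parameter scan. With the SM contribution set to
zero they found that the possible enhancements of rare $K$ decays shrink. With
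the long-distance uncertainty included, little of the constraint survived. The
later study \cite{BBBR} treated the SM contribution as a free parameter, and the
most recent global scan of $K$ and $B$ observables known to us is \cite{BBR}.
Blum, Grossman, Nir and Perez \cite{BGNP} combined $K$ and $D$ mixing
analytically for two generations. They barred cancellations with the third
generation and required NP not to exceed the measured $\Delta M_D$.

We use two ideas from earlier work. One is that $SU(2)_L$ makes the CP-odd parts
of left-handed $c\to u$ and $s\to d$ couplings nearly equal
\cite{BBBR,BGNP,GKLP}. The other is that a left-handed $Z'$ can lower
$\Delta M_K$ or $\Delta M_s$ only through an imaginary coupling \cite{signK}. To
our knowledge they have not been combined with the sign of $x$. In the LHT model
this is not immediate, because the box amplitude is not the square of one
coupling, and the three generations can cancel in any given meson system. Most
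of our work goes into controlling these cancellations.

Let $z_i=m_{Hi}^2/M_{W_H}^2$ and $\xi_i^{(D)}=V_{Hu}^{*iu}V_{Hu}^{ic}$. The
mirror contribution to the mass matrix is \cite{BBRTU}
\begin{align}
(M_{12}^D)_{\rm odd}^*&=\frac{G_F^2}{48\pi^2}F_D^2\hat B_Dm_{D^0}M_W^2
\frac{v^2}{f^2}\,\eta_2\,A_D\,,\label{eq:M12}\\
A_D&=\sum_{i,j}\xi_i^{(D)}\xi_j^{(D)}F_H(z_i,z_j)\equiv|A_D|\,e^{2i\phi_D}\,.
\end{align}
The amplitudes $A_K$, $A_d$ and $A_s$ for $K$, $B_d$ and $B_s$ mixing are built
in the same way from $V_{Hd}$, and we write $a_q=\sqrt{|A_q|}$. The operator is
the SM one and $\hat B_D>0$. A positive $A_D$ therefore raises the mass of the
CP-odd state, just as the SM box makes $K_L$ heavier than $K_S$. Hence
\be\label{eq:x}
x_{\rm odd}=-\frac{2\,\re(M_{12}^D)_{\rm odd}}{\Gamma_D}
\le\frac{2\,|(M_{12}^D)_{\rm odd}|}{\Gamma_D}\sin^2\phi_D\,,
\ee
and the observed sign corresponds to $2\phi_D\simeq180^\circ$.\footnote{In this
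convention the window $2|\phi_D|\le50^\circ$ used in \cite{BBRTU} would give a
negative $x$.}

All mirror quark parameters are contained in the Hermitian matrix
\be
H=V_{Hd}^\dagger\,{\rm diag}(z_1,z_2,z_3)\,V_{Hd}\,,\qquad
\chi\equiv\im H_{ds}\,.
\ee
We will see that $\chi$ governs $\klpn$ and $\epe$. Define
\be\label{eq:const}
r=\frac{2\sqrt{z_1z_3}}{z_1+z_3}\,,\qquad
\ell^2=\frac{z_1+3}{12z_1^2}\,,\qquad
\Lambda^2=\frac{z_1^2\,(1+r/3)}{2(z_1+9)}\,.
\ee
Our central result is that, for every $V_{Hd}$ and every spectrum with
$z_1\ge1$,
\be\label{eq:main}
\boxed{\;\sqrt{|A_D|}\,|\sin\phi_D|\le\ell\,|\chi|+\frac{n_dn_s}{\Lambda}+\delta\;}
\ee
where
\be\label{eq:delta}
\delta=|V_{ts}|\,n_d+|V_{td}|\,n_s+2\kappa\,\ell\,(\sqrt{z_1z_3}-z_1)\,,
\qquad\kappa=1.6\cdot10^{-4}\,.
\ee
The non-negative numbers $n_K,n_d,n_s$, defined below, are limited by mixing in
the down sector through
\be\label{eq:n}
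n_K\le\frac1r\Big(a_K+\frac{2a_da_s}{\Lambda}\Big)\,,\qquad
n_K^2\le a_K^2+2\Big(\frac{n_dn_s}{\Lambda}\Big)^2
\ee
and the permutations of $(K,d,s)$. We now derive \eqref{eq:main} and
\eqref{eq:n}, without expanding in mass splittings or mixing angles.

We begin with the positivity of the box. As an integral over the Euclidean loop
momentum squared $t$, in units of $M_{W_H}^2$, the function of \cite{HLP,BBPTUW}
reads
\be
F_H(z_i,z_j)=\int_0^\infty\!dt\;
\frac{t^2\big(1+\frac14z_iz_j-\frac34\nu_+^2\big)+2t\,z_iz_j}
{(t+1)^2(t+z_i)(t+z_j)}\,,\qquad
\nu_\pm=1\pm\frac{t+1}{5(kt+1)}\,.
\ee
The term with $\nu_+^2$ collects the $Z_H$ and $A_H$ boxes. Since
$\sum_i\xi_i=0$, each factor $z_i/(t+z_i)$ can be replaced by $-t/(t+z_i)$.
With $G(t)=(t+H)^{-1}$ and $G'=VGV^\dagger$ this gives
\be\label{eq:rep}
A_K=\int w\,G_{sd}^2\,,\quad A_d=\int w\,G_{bd}^2\,,\quad
A_s=\int w\,G_{bs}^2\,,\quad A_D=\int w\,G_{uc}^{\prime\,2}\,,
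\ee
where all integrals run over $0<t<\infty$ and
\be
w(t)=\frac{t^2}{4}+\frac{3t^2\,(2t+1-\nu_+^2)}{4(t+1)^2}\,.
\ee
From $1\le\nu_+^2\le1.44$ we get
\be\label{eq:wbound}
\frac{3t^2(t-0.22)}{2(t+1)^2}\le w(t)-\frac{t^2}{4}\le\frac{3t}{2}\,.
\ee

The weight $w$ is negative at very small $t$, but this does no harm. Put
$\Pi(t)=\prod_i(t+z_i)$. In any basis, the off-diagonal elements of $G$ and the
differences of its diagonal elements have the form $q(t)/\Pi(t)$ with $q$
linear. Consider the measure $d\mu=t^2dt/[(t+1)^2\Pi^2]$. The minimum of
$\int t|q|^2d\mu/\int|q|^2d\mu$ over linear $q$ is the smaller zero of the
second orthogonal polynomial of $\mu$. For $z_1=z_2=z_3=1$ the first four
moments are in the ratio $4:3:4:10$, the polynomial is $t^2-4t+2$, and the zero
is $2-\sqrt2>0.22$. Raising the $z_i$ multiplies $d\mu$ by an increasing
function, and by Markov's theorem \cite{Szego} this moves the zeros to the
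right. So \eqref{eq:wbound} implies
\be\label{eq:pos}
\|q/\Pi\|^2\equiv\int w\,\frac{|q|^2}{\Pi^2}\ \ge\
\int\frac{t^2}{4}\,\frac{|q|^2}{\Pi^2}\,,
\ee
and $\|\cdot\|$ is a norm on these functions. We define
\be
n_K=\|G_{sd}\|\,,\qquad n_d=\|G_{bd}\|\,,\qquad n_s=\|G_{bs}\|\,.
\ee
The Cauchy--Schwarz inequality gives $|A_D|\le\|G'_{uc}\|^2$, and thus
\be\label{eq:step1}
|A_D|\sin^2\phi_D=\tfrac12\big(|A_D|-\re A_D\big)
\le\tfrac12\big(\|G'_{uc}\|^2-\re A_D\big)=\|\im G'_{uc}\|^2\,.
\ee

Next we pass to the down basis. Let the index $0$ denote the real combination
$c_{12}\,d+s_{12}\,s$. Multiplying out $VGV^\dagger$ gives exactly
\begin{align}
\im G'_{uc}={}&V_{tb}\,\im G_{ds}-\im(V_{ts}G_{db})+\im(V_{td}G_{sb})\nonumber\\
&+\im(V_{ub}V_{cb}^*)\,(G_{bb}-G_{00})
+s_{23}s_{13}^2\,\im\big[(e^{2i\delta_{\rm CKM}}-1)G_{0b}\big]\,.
\end{align}
The term of first order in the Cabibbo angle is real and has dropped out, as
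noted in \cite{BBBR}. Both $G_{bb}-G_{00}$ and $2\,\im(e^{i\alpha}G_{0b})$, for
any phase $\alpha$, are differences of expectation values of $G$ in unit
vectors. They are therefore convex combinations of the functions
$(t+z_i)^{-1}-(t+z_j)^{-1}$. Now
\be\label{eq:upper}
\int\frac{t^2/4+3t/2}{(t+z)^4}=\frac{z+3}{12z^2}\le\ell^2\,\frac{z_1}{z}
\qquad(z\ge z_1)\,.
\ee
Integrating the square root over $z$ bounds the norm of each of these functions
by $2\ell(\sqrt{z_1z_3}-z_1)$. As $|\im V_{ub}V_{cb}^*|+s_{23}s_{13}^2\le\kappa$,
we find
\be\label{eq:step2}
\|\im G'_{uc}\|\le\|\im G_{ds}\|+\delta\,.
\ee

To relate $\im G_{ds}$ to $\chi$, we replace the loop integral by a single
complex momentum. Define
\be
N=\int\frac{w}{\Pi^2}\,,\qquad \bar t=\frac1N\int\frac{w\,t}{\Pi^2}\,,\qquad
\sigma^2=\frac1N\int\frac{w\,(t-\bar t)^2}{\Pi^2}\,,\qquad
\tau=\bar t+i\sigma\,.
\ee
Here $N,\sigma>0$ by \eqref{eq:pos}. Also $\bar t>0$ by \eqref{eq:wbound}, since
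the mean of $t$ under $t\,d\mu$ exceeds its mean under $d\mu$. For linear
$q_1,q_2$ one has
\be
\int w\,\frac{q_1q_2}{\Pi^2}
=\frac N2\big[q_1(\tau)q_2(\tau^*)+q_1(\tau^*)q_2(\tau)\big]\,.
\ee
Let $\Omega=\sqrt N\,|\Pi(\tau)|$ and $R=\Omega\,G(\tau)$. Using
$G(\tau^*)=G(\tau)^\dagger$ we obtain the exact factorization
\be\label{eq:fact}
A_K=R_{sd}R_{ds}^*\,,\qquad
n_K^2=\tfrac12\big(|R_{ds}|^2+|R_{sd}|^2\big)\,,\qquad
\|\im G_{ds}\|=\tfrac12|R_{ds}-R_{sd}|\,,
\ee
and likewise for $B_d$ and $B_s$. For distinct $i,j,l$ we also have
\be
L_{ij}\equiv\int\frac{w}{(t+z_i)^2(t+z_j)^2}=N\,|\tau+z_l|^2\,,
\ee
and $L_{12}\le\ell^2$ by \eqref{eq:wbound} and \eqref{eq:upper}.

Let $\Pi_b(t)$ be the determinant of the $(d,s)$ block of $t+H$. Writing the
inverse of this block as a Schur complement of $G$ gives
\be\label{eq:schur}
R_{ds}=-\frac{\Omega\,H_{ds}}{\Pi_b(\tau)}+\frac{R_{db}R_{bs}}{R_{bb}}\,,\qquad
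R_{sd}=-\frac{\Omega\,H_{ds}^*}{\Pi_b(\tau)}+\frac{R_{sb}R_{bd}}{R_{bb}}\,.
\ee
The eigenvalues of the block interlace the $z_i$, and $|\tau+z|$ increases with
$z$. Therefore $\sqrt{L_{23}}\le\Omega/|\Pi_b(\tau)|\le\sqrt{L_{12}}$.
Moreover $G_{bb}(\tau)$ is a convex combination of the $(\tau+z_i)^{-1}$, and
$\re[(\tau+z_3)/(\tau+z_i)]\ge1$ for each $i$. This gives
\be\label{eq:Rbb}
|R_{bb}|\ge\frac{\Omega}{|\tau+z_3|}=\sqrt{\frac{L_{13}L_{23}}{N}}\ge\Lambda\,,
\ee
where the last inequality is proved below. By the Cauchy--Schwarz inequality,
the moduli of the two last terms in \eqref{eq:schur} add up to at most
$2n_dn_s/\Lambda$. We conclude that
\begin{align}
\|\im G_{ds}\|&\le\ell\,|\chi|+n_dn_s/\Lambda\,,\label{eq:step3}\\
\big||R_{ds}|-|R_{sd}|\big|&\le2n_dn_s/\Lambda\,,\label{eq:asym}\\
\sqrt{L_{23}}\,|H_{ds}|&\le n_K+n_dn_s/\Lambda\,.\label{eq:Hoff}
\end{align}
The last two hold for all permutations of the flavours. Equations
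\eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} yield \eqref{eq:main}.
Since $n_K^2=a_K^2+\frac12(|R_{ds}|-|R_{sd}|)^2$, equation \eqref{eq:asym}
yields the second inequality in \eqref{eq:n}.

The first inequality in \eqref{eq:n} is needed because $A_K$ vanishes as soon as
one of its two factors does, however large the other is. It follows from the
unitarity of
\be
U=(H+\tau^*)(H+\tau)^{-1}=1-\frac{2i\sigma}{\Omega}\,R\,.
\ee
The eigenvalues of $U$ are $e^{-2i\theta_i}$, with
$\theta_i=\arg(\tau+z_i)\in(0,\pi/2)$. Every diagonal element of $U$ thus has
modulus at least $\cos(\theta_1-\theta_3)$. This is at least $r$, because
\be
\sin(\theta_1-\theta_3)=\frac{\sigma(z_3-z_1)}{|\tau+z_1||\tau+z_3|}
\le\frac{\sigma(z_3-z_1)}{\im[(\tau+z_1)(\tau+z_3)]}\le\frac{z_3-z_1}{z_3+z_1}\,.
\ee
The normalization of the rows and columns of $U$ implies
\be
|U_{ds}|^2-|U_{sd}|^2=|U_{sb}|^2-|U_{bs}|^2=|U_{bd}|^2-|U_{db}|^2\,.
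\ee
Suppose that this common value is non-negative; otherwise transpose $U$. Then
\eqref{eq:fact} gives $|R_{sd}|\le a_K$, $|R_{bs}|\le a_s$, $|R_{db}|\le a_d$ and
$n_K\le|R_{ds}|$. An element of a unitary matrix has the same modulus as its
cofactor, so $|U_{sd}|=|U_{ds}U_{bb}-U_{db}U_{bs}|$. Consequently
\be
r\,|R_{ds}|\le a_K+\frac{2\sigma}{\Omega}\,a_da_s\le a_K+\frac{2a_da_s}{\Lambda}\,,
\ee
where we used $\sigma\le|\tau+z_3|$ and \eqref{eq:Rbb}. Cyclic permutation gives
the other two cases.

It remains to prove the last inequality in \eqref{eq:Rbb}. Denote by $N^0$ and
$L^0_{ij}$ the integrals with $w$ replaced by $t^2/4$, so that
$L_{ij}\ge L_{ij}^0$ by \eqref{eq:pos}. We use Chebyshev's inequality, which
says that multiplying a weight by an increasing function cannot lower the mean
of an increasing function. The mean of $t$ under $t/\Pi^2$ is thus at least its
mean under $t/(t+z_1)^6$, which is $2z_1/3$. With \eqref{eq:wbound} this gives
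$N\le(1+9/z_1)N^0$. An integration by parts shows that
\be\label{eq:parts}
L^0_{ij}=\frac{z_i}{2}\int\frac{t}{(t+z_i)^3(t+z_j)}\,.
\ee
Let $\omega=(\sqrt{z_2}+\sqrt{z_3})^{-2}$, which is the maximum of
$t/[(t+z_2)(t+z_3)]$. Then
\be
N^0\le\frac\omega4\int\frac{t}{(t+z_1)^3(t+z_3)}=\frac{\omega\,L^0_{13}}{2z_1}\,.
\ee
Finally, with $z_3/z_2=e^{2u}$, direct integration gives
\be
\frac{4L^0_{23}}{\omega}=1+\frac{1-u/\sinh u}{\cosh u-1}
\ge1+\frac{1}{3\cosh u}\ge1+\frac r3\,.
\ee
The first inequality is equivalent to $2\sinh u+\tanh u\ge3u$, which follows
from $2\cosh u+\cosh^{-2}u\ge3$. Multiplying these estimates gives
$L_{13}L_{23}/N\ge\Lambda^2$ and completes the proof of \eqref{eq:main} and
\eqref{eq:n}.

We now express $\chi$ through observables. The mirror contributions to the
$s\to d$ master functions $X,Y,Z,E$, with mixing factors included, are
$X_{\rm odd}=\frac{v^2}{64f^2}\,j_X(H)_{sd}$ and so on
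\cite{rare,epsLHT,update}. The $\klpn$ amplitude is shifted by
$\im X_{\rm odd}$, to be compared with
$\im(\lambda_tX_{\rm SM})\simeq2.1\cdot10^{-4}$. Furthermore \cite{epsLHT}
\be
(\epe)_{\rm odd}=\frac{v^2}{64f^2}\,\im j_{\varepsilon'}(H)_{sd}\,,\qquad
j_{\varepsilon'}=P_Xj_X+P_Yj_Y+P_Zj_Z+P_Ej_E\,,
\ee
with the coefficients given in Table~\ref{tab:input}. Each $j(z)$ is analytic
away from the negative axis. At large $z$ it behaves as $c\,z+{\cal O}(\ln z)$,
with $c=2$ for $X,Y,Z$ and $c=0$ for $E$. Hence
\be
j(z)=c\,z+{\rm const}+\int\rho(t)\Big[\frac1{t+z}-\frac1{t+1}\Big]\,,
\ee
where $-\rho(t)$ is the coefficient of $\ln z$ in $j$, evaluated at $z=-t$.
Explicitly,
\begin{align}
\rho_X&=\frac{t\,[\,z_0(t^2+2t+4)-t\,(6t+12+3\nu^2)\,]}{(t+1)^2(t+z_0)}\,,\nonumber\\
\rho_Y&=\frac{t\,[\,z_0(t^2+2t+4)-t\,(6t-3\nu^2)\,]}{(t+1)^2(t+z_0)}\,,\\
\rho_Z&=\tfrac29\big(-24+90p-63p^2+2p^3+3p^4\big)
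-\tfrac23e(t)-\tfrac2{15}e(kt)\,,\nonumber\\
\rho_E&=24\,e(t)+\tfrac85e(kt)\,,\qquad
e(t)=\frac{4+16t+9t^2}{6(1+t)^4}\,,\qquad p=\frac1{1+t}\,.\nonumber
\end{align}
Here $z_0$ is the value of $z$ for the mirror fermions on the flavour conserving
side of the box, which are taken degenerate as in \cite{rare,epsLHT}. The
symbol $\nu$ stands for $\nu_+$ or $\nu_-$, according to the charges of these
fermions. Using only $\nu^2\le1.44$, $0\le e\le2/3$ and $\int e=7/6$, one finds
\begin{gather}
-6.5\le\rho_{X,Y}\le\frac{z_0t}{t+z_0}+2\,,\qquad
-6\le\rho_Z\le\min\big(2.5,\ 20p-\tfrac{16}3\big)\,,\nonumber\\
0\le\rho_E\le17.1\,,\qquad\int\rho_E\le30\,.\label{eq:rho}
\end{gather}

By Cramer's rule, $G_{ds}=-[(t+H_{bb})H_{ds}-H_{db}H_{bs}]/\Pi$. Since $H_{bb}$
is a convex combination of the $z_i$, the coefficient of $H_{ds}$ in $j(H)_{ds}$
is a convex combination of difference quotients of $j$. For some
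$\bar z\in[z_1,z_3]$ we therefore have
\be\label{eq:j}
j(H)_{ds}=j'(\bar z)\,H_{ds}+\langle\rho\rangle\,H_{db}H_{bs}\int\frac1\Pi\,,
\ee
where $\langle\rho\rangle$ is the mean of $\rho$ under the weight $1/\Pi$. By
Chebyshev's inequality, the mean of $t/(t+z_2)$ under $(t+z_2)^{-2}(t+z_3)^{-1}$
is at least $1/3$. With \eqref{eq:parts} and $z_2/(t+z_2)\ge z_1/(t+z_1)$, this
gives $\int1/\Pi\le6L_{23}/z_1$. Equation \eqref{eq:Hoff} then yields
\be\label{eq:zeta}
|H_{db}H_{bs}|\int\frac1\Pi\le\zeta\equiv\frac6{z_1}
\Big(n_d+\frac{n_Kn_s}{\Lambda}\Big)\Big(n_s+\frac{n_Kn_d}{\Lambda}\Big)\,.
\ee

For $\klpn$ we take mirror leptons with $z_0\le6$, that is up to $1.6\tev$ for
$f=1\tev$. As $\rho_X$ increases with $z_0$, we then have
$\rho_X\le4t/(t+1)^2\le1$, and so
\be\label{eq:KL}
|\im X_{\rm odd}|\ge\frac{v^2}{64f^2}
\Big[\Big(2-\frac1{z_1}\Big)|\chi|-6.5\,\zeta\Big]\,.
\ee
For $\epe$ the boxes contain mirror quarks, and we allow any $z_0\le z_3$. From
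\eqref{eq:rho}, Table~\ref{tab:input} and $\int p/(t+z)^2\le\ln z/[z(z-1)]$ we
obtain
\be
-j_{\varepsilon'}'(z)\ge17+\frac1z\Big[9.8\Big(\frac{16}3-\frac{20\ln z}{z-1}\Big)
-1.3\cdot6.5-\frac{1.5\cdot30}{z}\Big]\,,
\ee
and the square bracket is positive for $z\ge20$. Comparison with the weight
$(t+z_3)^{-3}$ gives $\langle z_0t/(t+z_0)\rangle\le z_3/3$, so that
$|\langle\rho_{\varepsilon'}\rangle|\le62+0.44\,z_3$. For $z_1\ge20$ we arrive at
\be\label{eq:eps}
|(\epe)_{\rm odd}|\ge\frac{v^2}{64f^2}
\big[\,17\,|\chi|-(62+0.44\,z_3)\,\zeta\,\big]\,.
\ee

A third relation avoids $\chi$ altogether. We have
$\|\im G_{ds}\|^2=\frac12(n_K^2-\re A_K)$. Combining this with \eqref{eq:n},
\eqref{eq:step1} and \eqref{eq:step2} gives
\be\label{eq:DMK}
\sqrt{|A_D|}\,|\sin\phi_D|\le\delta+
\Big[\max(0,-\re A_K)+\tfrac12|\im A_K|+\Big(\frac{n_dn_s}\Lambda\Big)^2\Big]^{1/2}.
\ee

\begin{table}[t]
\centering
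\begin{tabular}{|l|l|}
\hline
$G_F=1.16638\cdot10^{-5}\gev^{-2}$ & $m_{D^0}=1.8648\gev$,\quad $\tau_{D^0}=0.4103$\,ps\\
$M_W=80.37\gev$,\quad $v=246.2\gev$ & $F_D\hat B_D^{1/2}=225\mev$\\
$|V_{td}|=0.0086$,\quad $|V_{ts}|=0.041$ & $m_{K^0}=497.6\mev$,\quad $F_K\hat B_K^{1/2}=136\mev$\\
$S_0(x_t)=2.31$,\quad $\eta_2=0.57$ & $\Delta M_K=3.484\cdot10^{-15}\gev$\\
\hline
$P_{X,Y}>0$,\quad $P_X+P_Y=1.3$ & $P_Z=-9.8$,\quad $-1.5\le P_E\le0$\\
\hline
\end{tabular}
\caption{\it Input parameters. The value of $F_D\hat B_D^{1/2}$ is based on the
bag parameter of \cite{ETM} and is rounded up. The $P_i$ follow \cite{epsLHT},
with $P_Z$ rescaled to the quark masses and to the lower end of
$B_8^{(3/2)}=0.76(5)$ quoted in \cite{BBR}. They are rounded so as to weaken the
bounds.}
\label{tab:input}
\end{table}

We turn to numbers, all of which follow from inserting Table~\ref{tab:input}
into the closed formulae above. Equations \eqref{eq:M12} and \eqref{eq:x} become
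\be\label{eq:xnum}
\frac{x_{\rm odd}}{x_{\rm exp}}=-\frac{\re A_D}{a_X^2}
\le\frac{|A_D|\sin^2\phi_D}{a_X^2}\,,\qquad a_X=0.0236\,\frac f{\rm TeV}\,,
\ee
with $x_{\rm exp}=4.2\cdot10^{-3}$. Global fits limit NP in $B_d$ and $B_s$
mixing to $26\%$ and $12\%$ of the SM amplitudes at $95\%$ CL \cite{Charles}.
To leave room for the T-even sector, we allow the mirror contributions to reach
$1/3$ and $1/5$, with any phase. In our normalization the SM amplitudes have
modulus $(4f^2/v^2)|V_{tq}|^2S_0$. For kaons we only require
$|(M_{12}^K)_{\rm odd}|\le\Delta M_K$, which allows twice the measured mass
difference. Thus
\be\label{eq:a}
(a_K,\,a_d,\,a_s)\le(0.0770,\ 0.0613,\ 0.2264)\,f/{\rm TeV}\,.
\ee
The bounds on the $n_q$ come from the first inequality in \eqref{eq:n}, followed
by the second one for $n_s$, $n_K$ and $n_d$ in this order.

The measured $\epe=(16.6\pm2.3)\cdot10^{-4}$ and the lattice result
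$(21.7\pm8.4)\cdot10^{-4}$ \cite{RBC} give
$|(\epe)_{\rm odd}|\le2.3\cdot10^{-3}$ at $2\sigma$, where we ignore a T-even
shift of order $10^{-4}$. This range also covers the other SM estimates
collected in \cite{BBLS}. To show the effect of future progress we give results
for a limit of $10^{-3}$ as well.

We consider three mass windows. They lie above the LHC limits on mirror quarks,
which are $2$--$3\tev$ \cite{Dercks}. For $f=1\tev$ they end near the
four-fermion bound $4.8\tev\,(f/{\rm TeV})^2$ \cite{HMNP}. Adapting the
terminology of \cite{BBRTU}, we treat the SM contribution in two ways.

\vspace{0.2cm}
\underline{\bf Framework X}

\noindent
Mirror quarks generate the whole mass difference, $x_{\rm odd}=x_{\rm exp}$.
Then \eqref{eq:main} requires $\ell|\chi|\ge a_X-\delta-n_dn_s/\Lambda$, which we
insert into \eqref{eq:KL} and \eqref{eq:eps}. In \eqref{eq:DMK} we let the
mirror contribution to $\varepsilon_K$ be as large as the measured value, so
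that $2|\im(M_{12}^K)_{\rm odd}|\le0.0064\,\Delta M_K$.

\underline{\bf Framework Y}

\noindent
The SM contribution is completely arbitrary; unlike in \cite{BBRTU}, no range is
assigned to it. We bound $|\chi|$ by \eqref{eq:eps}, and then $x_{\rm odd}$ by
\eqref{eq:main} and \eqref{eq:xnum}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|l|c|c|c|}
\hline
Window & I & II & III\\
\hline
$f$ [TeV] & 1 & 1 & 1.5\\
range of the $m_{Hi}$ [TeV] & 3--5 & 4--5 & 4.5--7.5\\
\hline
$\ell$ & 0.0671 & 0.0490 & 0.0671\\
$\Lambda$ & 3.09 & 4.48 & 3.09\\
$n_K$ & 0.078 & 0.078 & 0.118\\
$n_d$ & 0.062 & 0.062 & 0.094\\
$n_s$ & 0.227 & 0.227 & 0.340\\
$n_dn_s/\Lambda$ & 0.00455 & 0.00314 & 0.01033\\
$\delta$ & 0.00480 & 0.00464 & 0.00708\\
$\zeta$ & 0.0044 & 0.0024 & 0.0104\\
\hline
\multicolumn{4}{|l|}{Framework X: lower bounds}\\
\hline
$10^4\,|\im X_{\rm odd}|$ & 3.6 & 5.8 & 1.9\\
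$10^3\,|(\epe)_{\rm odd}|$ & 3.0 & 4.9 & 1.5\\
$-(\Delta M_K)_{\rm odd}/\Delta M_K$ & 0.10 & 0.11 & 0.10\\
\hline
\multicolumn{4}{|l|}{Framework Y: upper bounds on $x_{\rm odd}/x_{\rm exp}$}\\
\hline
$|(\epe)_{\rm odd}|\le2.3\cdot10^{-3}$ & 0.76 & 0.43 & 1.45\\
$|(\epe)_{\rm odd}|\le10^{-3}$ & 0.41 & 0.24 & 0.74\\
$|(\epe)_{\rm odd}|\le2.3\cdot10^{-3}$,\quad $a_d=a_s=0$ & 0.18 & 0.10 & 0.39\\
\hline
\end{tabular}
\caption{\it Bounds valid for every spectrum in the given window and every
$V_{Hd}$ that satisfies \eqref{eq:a}. The auxiliary quantities are listed at
their least favourable values.}
\label{tab:results}
\end{table}

\vspace{0.2cm}
The results are collected in Table~\ref{tab:results}. We draw the following
conclusions.
\begin{itemize}
\item
In Framework X the data force large effects in $K$ decays, whereas in
\cite{BBRTU} they only restricted them. The $\klpn$ amplitude must change by at
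least $1.7$, $2.7$ and $0.9$ times its SM value in the three windows. The sign
of the change is not fixed. In all three windows the mirror quarks must also
lower $\Delta M_K$ by at least $10\%$ of its measured value.

\item
The accompanying shift of $\epe$ rules out Framework X in window II. In window I
it is disfavoured: with $\epe$, $B_d$ mixing and $B_s$ mixing all at their
limits, $x_{\rm odd}$ still falls two experimental standard deviations short.
Window III is not yet constrained, but a limit of $10^{-3}$ on NP in $\epe$
would reach it.

\item
In Framework Y the long-distance contribution is an output. If the model is
realized in window I or II, the SM must supply at least $24\%$ or $57\%$ of the
measured $x$. The same entries of the table bound $|A_D|\sin^2\phi_D/a_X^2$.
They thus give an analytic boundary in the $(|M_{12}^D|,2\phi_D)$ plane, which
was explored by scanning in \cite{BBRTU}.

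\item
Columns I and II remain valid for all $f\ge1\tev$ if the mass window is
multiplied by $(f/{\rm TeV})^2$. Under this scaling $z_i\propto f^2$, while
$a_X$ and the limits \eqref{eq:a} are proportional to $f$. The quantities
$f\ell$ and $f/\Lambda$ can only decrease.

\item
The leading term of \eqref{eq:main} is nearly optimal. Take $H$ equal to $z$
times the unit matrix, except for $H_{ds}=-H_{sd}=i\chi$ with $|\chi|\ll z$.
Then $A_d=A_s=0$, $A_K$ is real, and
\be
G'_{uc}=-\frac{\chi}{(t+z)^2-\chi^2}
\Big[iV_{tb}+\frac{V_{ub}V_{cb}^*\,\chi}{t+z}\Big]\,.
\ee
So $A_D\simeq-\chi^2L_{13}$, and by \eqref{eq:pos} the bound is saturated to
within a factor of about $\sqrt{1+3/z}$. For $m_H=3\tev$, $f=1\tev$ and
$|\chi|\simeq0.36$ this point reproduces $x$ with negligible new CP violation in
$K$ and $D$ mixing. Neither $\varepsilon_K$ nor $\phi_2^M$ can therefore take
the place of $\epe$.

\item
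The bound is necessarily one-sided. For $V_{Hd}=1$ and $z_2=z_3$, all mirror
contributions to flavour change in the down sector vanish. Yet
$A_D=(V_{ud}V_{cd}^*)^2(z_2-z_1)^2L_{12}$ can be large and is almost real and
positive. Data on $K$ and $B$ mesons cannot limit such a negative
$x_{\rm odd}$.
\end{itemize}

In summary, the sign of $x$ lets the $D$ system test the LHT model even without
progress on long-distance charm dynamics. The inequality \eqref{eq:main} is
exact for the one-loop amplitudes. The numbers in Table~\ref{tab:results}
inherit the uncertainties of the inputs and of those amplitudes, which omit
higher orders in $v^2/f^2$ and the running between the mirror scale and $m_t$.
We have not computed these effects, and they could matter in the marginal
window I. The constraint also fades when $f^2/m_{H1}$ is large. Its reach will
grow with a better lattice calculation of $\epe$, tighter limits on NP in
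$B_{d,s}$ mixing, and a measurement of $\klpn$.

\begin{thebibliography}{99}
\bibitem{LHCb} LHCb Collaboration, arXiv:2611.26449.
\bibitem{LHT} N.~Arkani-Hamed, A.~G.~Cohen, E.~Katz and A.~E.~Nelson,
hep-ph/0206021; H.-C.~Cheng and I.~Low, hep-ph/0308199 and hep-ph/0405243;
I.~Low, hep-ph/0409025.
\bibitem{HLP} J.~Hubisz, S.~J.~Lee and G.~Paz, hep-ph/0512169.
\bibitem{BBPTUW} M.~Blanke, A.~J.~Buras, A.~Poschenrieder, C.~Tarantino,
S.~Uhlig and A.~Weiler, hep-ph/0605214.
\bibitem{BBRTU} M.~Blanke, A.~J.~Buras, S.~Recksiegel, C.~Tarantino and
S.~Uhlig, hep-ph/0703254.
\bibitem{rare} M.~Blanke {\it et al.}, hep-ph/0610298.
\bibitem{epsLHT} M.~Blanke, A.~J.~Buras, S.~Recksiegel, C.~Tarantino and
S.~Uhlig, arXiv:0704.3329.
\bibitem{Goto} T.~Goto, Y.~Okada and Y.~Yamamoto, arXiv:0809.4753;
F.~del Aguila, J.~I.~Illana and M.~D.~Jenkins, arXiv:0811.2891.
\bibitem{update} M.~Blanke, A.~J.~Buras, B.~Duling, S.~Recksiegel and
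C.~Tarantino, arXiv:0906.5454.
\bibitem{BBBR} I.~I.~Bigi, M.~Blanke, A.~J.~Buras and S.~Recksiegel,
arXiv:0904.1545.
\bibitem{BBR} M.~Blanke, A.~J.~Buras and S.~Recksiegel, arXiv:1507.06316.
\bibitem{BGNP} K.~Blum, Y.~Grossman, Y.~Nir and G.~Perez, arXiv:0903.2118.
\bibitem{GKLP} O.~Gedalia, J.~F.~Kamenik, Z.~Ligeti and G.~Perez,
arXiv:1202.5038.
\bibitem{signK} A.~J.~Buras, arXiv:1601.00005; L.~Di Luzio, M.~Kirk, A.~Lenz and
T.~Rauh, arXiv:1909.11087; J.~Aebischer, A.~J.~Buras and J.~Kumar,
arXiv:2006.01138 and arXiv:2302.00013.
\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.\ (AMS, 1975),
Theorem 6.12.2.
\bibitem{ETM} N.~Carrasco {\it et al.} (ETM Collaboration), arXiv:1505.06639.
\bibitem{Charles} J.~Charles {\it et al.}, arXiv:2006.04824.
\bibitem{RBC} R.~Abbott {\it et al.} (RBC and UKQCD Collaborations),
arXiv:2004.09440.
\bibitem{BBLS} M.~Blanke, A.~J.~Buras, C.~Lazzeroni and J.~C.~Swallow,
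arXiv:2607.19055.
\bibitem{Dercks} D.~Dercks, G.~Moortgat-Pick, J.~Reuter and S.~Y.~Shim,
arXiv:1801.06499.
\bibitem{HMNP} J.~Hubisz, P.~Meade, A.~Noble and M.~Perelstein, hep-ph/0506042.
\end{thebibliography}
\end{document}
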